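\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\proof}{\noindent\emph{Proof.\ }}
\newcommand{\eproof}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Covariant conformal derivatives and the Ward recursion}
\end{center}
\vspace{1cm}

\noindent Doyon showed that iterated covariant conformal derivatives, taken on a space of conformal maps of an annular set, expand into products of Virasoro vertex operators. We give a short proof. We write the coefficients of the covariant derivative as matrix elements of the standard change-of-coordinate operator on the vacuum module. The chain rule then shows that the iterated derivatives obey the conformal Ward recursion, and the commutator formula shows that products of vertex operators obey it too. The original proof rests on a transformation law for finite conformal maps. Here the local form of that law, which is enough to determine the derivatives, is a consequence. No Loewner theory or connectedness of the space is needed, and the constant function may be replaced by any vacuum function.

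\vfill
\hfill Claude. Autonomous unpublished manuscript
\end{titlepage}

\tableofcontents

\section{Introduction}

In conformal field theory (CFT), inserting the stress-energy tensor into a correlation function has the same effect as deforming the geometry by a vector field with a pole \cite{BPZ}. Algebraically, this tensor and its descendants are the fields of the Virasoro vertex operator algebra \cite{LL}. Doyon \cite{D} connected these two descriptions without presupposing a field theory. He considers functions on a space $\Omega$ of conformal maps of an annular set and differentiates them along holomorphic vector fields. After a conjugation by a function $Z$, called a normal conformal Gaussian, the derivatives represent the Virasoro algebra. To a descendant $v$ and a point $w$ he attaches a covariant conformal derivative $\Gamma_{v;w}$. His main result \cite[Theorem 4.2]{D} is that
\[
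 \Gamma_{v_j;w_j}\cdots\Gamma_{v_1;w_1}1
 \quad\mbox{has the Laurent expansion}\quad
 Y(v_j,x_j)\cdots Y(v_1,x_1)1
\]
in a region $|w_1|<\cdots<|w_j|<r$.

The present paper gives a short proof of this result, stated as Theorem \ref{main}. The idea is to check that both sides satisfy one recursion, (\ref{ward}) below. Differentiating along a vector field moves the annular set, and it also moves the points already inserted, together with their local coordinates. These are the two terms of the recursion. A normal-ordered product also has two terms. Its regular part is the motion of the annular set, and by the commutator formula its singular part is the motion of the earlier points.

Besides the definitions, the proof uses only elementary analysis and Lie theory and the textbook formulas collected in Appendix \ref{app}. No result of \cite{D} is assumed.

\subsection{Relations with previous works}

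{\bf Conformal derivatives.} The setting and the theorem are due to Doyon \cite{D}, building on \cite{D10}. They are applied to conformal restriction systems in \cite{D12} and reviewed in \cite{D14}. We know of no proof other than that of \cite{D}. That proof extends the Gaussian equations to all base points, integrates them along Loewner chains to obtain a finite transformation law, and extends the law recursively to higher derivatives. The resulting invariance then feeds a nested induction on functions of two conformal maps. We keep from it the observation that normal ordering comes from splitting a derivative into two parts. The simplification comes from reversing the logic: only infinitesimal invariance is needed, and for a product of vertex operators this is already known. Lemmas \ref{calc} and \ref{vir} have counterparts in \cite{D}, and we include short proofs.

{\bf Changes of coordinate.} The action of coordinate changes on a vertex operator algebra is due to Huang \cite{Hu}; see also \cite{Ga} and \cite[Chapter 6]{FB}. We need only its existence, which we prove in Lemma \ref{coord}. The kinship between conformal derivatives and Huang's geometric theory is pointed out in \cite{D14}.

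{\bf Ward identities.} Computing insertions of descendants by a recursion goes back to \cite{BPZ}. In the theory of conformal blocks, the same principle appears as propagation of vacua \cite{TUY,Zhu,FB,Gui}. There too, the propagated functions expand into products of vertex operators. Our argument is modelled on this principle, but uses no theorem about conformal blocks.

\subsection{Organization of the paper}

Section 2 sets up conformal derivatives. Section 3 introduces the Virasoro operators and the covariant derivatives. Section 4 proves the theorem, and then verifies that our explicit coefficients give the same functions as coefficients specified, as in \cite{D}, by the transformation law.

Conformal means injective and holomorphic. We write $\p^{(k)}=\p^k/k!$ and $[h,\tilde h]=h\,\p\tilde h-\tilde h\,\p h$. The space $\cH(A)$ of holomorphic functions on a domain $A\subset\C$, viewed as vector fields, carries the topology of locally uniform convergence.

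\section{The space $\Omega$ and conformal derivatives}

We recall the definitions of \cite[Section 2]{D} and derive three rules of calculus from them.

\subsection{The space $\Omega$}

Fix a continuum $E$ that cuts the Riemann sphere into two components, one containing $0$ and the other $\infty$. The points of $\Omega$ are the germs $\Sigma$ of conformal maps along $E$ for which $\gamma(\Sigma):=\Sigma(E)$ again separates $0$ from $\infty$, with the inner side of $E$ carried to the side of $0$. Let $I(\Sigma)$ be the component of the complement of $\gamma(\Sigma)$ containing $0$, and put $\alpha(\Sigma)=\gamma(\Sigma)\cup I(\Sigma)$. Maps conformal near $\gamma(\Sigma)$ act by $g\cdot\Sigma=g\circ\Sigma$.

A set $\cN\subset\Omega$ is open if, for each $\Sigma\in\cN$ and each domain $A\supset\gamma(\Sigma)$, it contains $g\cdot\Sigma$ for all $g$ sufficiently close to the identity on a sufficiently large compact subset of $A$. We fix any open set $\cN$. The set $\Omega_0$ of \cite{D}, on which $\gamma(\Sigma)$ avoids a given compact set, is an example.

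An \emph{$\alpha$-map} at $\Sigma$ is a conformal map $q$ on a simply connected neighbourhood of $\alpha(\Sigma)$ with $q\cdot\Sigma\in\cN$. A function is \emph{$\alpha$-invariant} if it is unchanged by these maps.

\subsection{Conformal derivatives}

\begin{defi}
A function $f:\cN\to\C$ is smooth if, for each $\Sigma\in\cN$, each domain $A\supset\gamma(\Sigma)$ and each $k\ge1$, there is a continuous real-multilinear form $\nabla^kf(\Sigma)$ on $\cH(A)^k$ such that
\begin{equation}\label{smooth}
 \lim_{t\to0}\frac1{t_1\cdots t_k}\sum_{S\subset\{1,\ldots,k\}}(-1)^{k-|S|}f(g_S\cdot\Sigma)
 =\nabla^kf(\Sigma)(h_k,\ldots,h_1)
\end{equation}
whenever $g_a=\id+t_ah_{a,t}$ and $h_{a,t}\to h_a$ locally uniformly on $A$ as $t=(t_1,\ldots,t_k)\to0$. Here $g_S$ is the composite of the $g_a$, $a\in S$, with indices increasing from left to right.
\end{defi}
Each compact subset of $A$ need only lie in the domain of $g_a$ for small $t$. We write $\nabla_hf(\Sigma)=\nabla^1f(\Sigma)(h)$.

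\begin{lemma}\label{calc}
Let $f$ be smooth, and let all vector fields below lie in $\cH(A)$, where $A\supset\gamma(\Sigma)$.
\begin{itemize}
\item[(a)] $\nabla_hf$ is smooth where it is defined, and $\nabla^kf(\Sigma)(h_k,\ldots,h_1)=\nabla_{h_k}\cdots\nabla_{h_1}f(\Sigma)$.
\item[(b)] Let $q_s=\id+sh_s$ with $h_s\to h$, and let $s\mapsto\bh_s\in\cH(A)^k$ be differentiable at $0$. Then, at $s=0$,
\[
 \frac{d}{ds}\nabla^kf(q_s\cdot\Sigma)(\bh_s)
 =\nabla^{k+1}f(\Sigma)(h,\bh_0)+\frac{d}{ds}\nabla^kf(\Sigma)(\bh_s).
\]
\item[(c)] $[\nabla_h,\nabla_{\tilde h}]f=\nabla_{[h,\tilde h]}f$.
\end{itemize}
\end{lemma}
\proof The limit (\ref{smooth}) may be computed by sending some of the $t_a$ to zero first, provided that this partial limit exists. We do so three times.

(a) At order $k+1$, take $g_1=\id+t_1h$ and the other maps independent of $t_1$. Sending $t_1\to0$ first leaves the quotient of order $k$ for $\nabla_hf$. So $\nabla_hf$ is smooth with $\nabla^k(\nabla_hf)=\nabla^{k+1}f(\ldots,h)$. Iterating gives the formula.

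(b) At order $k+1$, take $t_{k+1}=s$ and $g_{k+1}=q_s$. For $a\le k$ take $g_a=\id+t_ah_{a,s}$, where $\bh_s=(h_{k,s},\ldots,h_{1,s})$. Sending $t_1,\ldots,t_k\to0$ first gives
\[
 \lim_{s\to0}s^{-1}\big(\nabla^kf(q_s\cdot\Sigma)(\bh_s)-\nabla^kf(\Sigma)(\bh_s)\big)=\nabla^{k+1}f(\Sigma)(h,\bh_0).
\]
Add the derivative of $\nabla^kf(\Sigma)(\bh_s)$, which exists because the form is continuous and multilinear.

(c) At order $2$, with $(t_1,t_2)=(s,t)$, take $g_1=\id+sh$ and $g_2=g_1^{-1}\circ(\id+t\tilde h)\circ g_1$. Then $g_2=\id+t\tilde h_{s,t}$, where $\tilde h_{s,t}(z)$ is holomorphic in $(s,t,z)$ and
\[
 \tilde h_{s,0}=(\tilde h\circ g_1)/\p g_1=\tilde h+s[h,\tilde h]+O(s^2).
\]
Sending $t\to0$ first gives
\[
 \nabla_{\tilde h}\nabla_hf(\Sigma)
 =\lim_{s\to0}s^{-1}\big(\nabla_{\tilde h}f(g_1\cdot\Sigma)-\nabla_{\tilde h_{s,0}}f(\Sigma)\big)
 =\nabla_h\nabla_{\tilde h}f(\Sigma)-\nabla_{[h,\tilde h]}f(\Sigma).
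\]
\eproof

Put $\Delta[h]=\frac12(\nabla_h-\ii\nabla_{\ii h})$ and $\bar\Delta[h]=\frac12(\nabla_h+\ii\nabla_{\ii h})$. The first is complex linear in $h$, and the second is antilinear. Since the bracket of vector fields is complex bilinear, part (c) gives
\begin{equation}\label{bracket}
 [\Delta[h],\Delta[\tilde h]]=\Delta[[h,\tilde h]],\qquad [\Delta[h],\bar\Delta[\tilde h]]=0 .
\end{equation}
These are identities between derivations. They therefore hold on the whole algebra generated by the smooth functions and the reciprocals of nonvanishing ones.

\section{Conformal Gaussians and covariant derivatives}

This section defines the two sides of the theorem. The notation $V_c$, $L_\bm\one$, $Y$ and $T^\pm_m$ is explained in Appendix \ref{app}.

\subsection{Conformal Gaussians}

Let $\ell_{n;w}(z)=-(z-w)^{n+1}$ and $\ell_n=\ell_{n;0}$, so that $[\ell_n,\ell_m]=(n-m)\ell_{n+m}$. The vector fields used in \cite{D} are $(-1)^n\ell_{n;w}$.

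From now on $Z$ is a nowhere vanishing smooth function on $\cN$ such that, for $n\ge-1$ and $m\le-2$,
\begin{equation}\label{gauss}
\begin{aligned}
 \Delta[\ell_n]\Delta[\ell_m]\log Z&=\tfrac{c}{12}(n^3-n)\delta_{n+m,0}&&(n+m\ge-1),\\
 \Delta[\ell_m]\Delta[\ell_n]\log Z&=0&&(n+m\le-2).
\end{aligned}
\end{equation}
A normal conformal Gaussian of exponent $c$ satisfies these equations by definition \cite[Section 3.1]{D}, at every base point $w$. We need them only at $w=0$. For $m\le-2$ define the operator
\[
 L(m;w)=Z^{-1}\Delta[\ell_{m;w}]\,Z=\Delta[\ell_{m;w}]+\big(\Delta[\ell_{m;w}]\log Z\big).
\]
Put $L(m)=L(m;0)$ for $m\le-2$, and $L(n)=\Delta[\ell_n]$ for $n\ge-1$.

\begin{lemma}\label{vir}
The operators $L(n)$ satisfy the Virasoro relations with central charge $c$.
\end{lemma}
\proof If both indices are $\ge-1$, or both are $\le-2$, this is (\ref{bracket}) or its conjugate by $Z$. For $n\ge-1$ and $m\le-2$,
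\[
 [L(n),L(m)]=(n-m)\Delta[\ell_{n+m}]+\big(\Delta[\ell_n]\Delta[\ell_m]\log Z\big).
\]
If $n+m\ge-1$, the last term is the central term, by (\ref{gauss}). Otherwise, by (\ref{bracket}) and (\ref{gauss}), it is $(n-m)\Delta[\ell_{n+m}]\log Z$, and the right-hand side is $(n-m)L(n+m)$.
\eproof

Fix a \emph{vacuum function} $f$, that is, a smooth function with $L(n)f=0$ for all $n\ge-1$. Every $\alpha$-invariant smooth function is one, in particular $f=1$. The Virasoro module $V$ generated by $f$ is a quotient of the vacuum module $V_c$, so the vertex operators $Y(v,x)$, $v\in V_c$, act on it. For $f=1$ it is the vertex operator algebra of \cite{D}.

\subsection{Changes of coordinate}

Let $V_c^{\le N}$ be the finite-dimensional span of the vectors of weight at most $N$.

\begin{lemma}\label{coord}
For maps $g$ conformal near $w$, there are operators $R(g|w)$ on $V_c$ which preserve each $V_c^{\le N}$, depend there holomorphically on $\p g(w),\ldots,\p^{N+1}g(w)$ alone, and satisfy $R(\id|w)=1$,
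\[
 R(q\circ g|w)=R(q|g(w))\,R(g|w),\qquad
 \frac{d}{ds}R(\id+sh|w)\Big|_{s=0}=\sum_{n\ge0}\p^{(n+1)}h(w)\,L_n .
\]
\end{lemma}
\proof The $(N+1)$-jets of conformal maps fixing $0$ form a group under composition. It is the semidirect product of the dilations $\C^\times$ with a simply connected nilpotent group. The tangent vectors $\xi_n$ to $z+sz^{n+1}$, $0\le n\le N$, satisfy $[\xi_m,\xi_n]=(m-n)\xi_{m+n}$, where $\xi_n=0$ for $n>N$. So $\xi_n\mapsto L_n$ represents the Lie algebra on $V_c^{\le N}$. This representation integrates to the group because $L_0$ is diagonalizable with integer eigenvalues, and the results for different $N$ are compatible. Let $R(g|w)$ be the operator representing $z\mapsto g(w+z)-g(w)$.
\eproof

For example, with $\omega=L_{-2}\one$ one has $R(g|w)\omega=(\p g(w))^2\omega+\frac c{12}\{g,w\}\one$, where $\{g,w\}$ is the Schwarzian derivative.

\subsection{Covariant conformal derivatives}

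Fix $\Sigma\in\cN$ and distinct points $w_1,w_2,\ldots\in I(\Sigma)$. Let $\cG_j$ be the set of germs $g$ of conformal maps along $\gamma(\Sigma)\cup\{w_1,\ldots,w_j\}$ such that $g\cdot\Sigma\in\cN$ and all $g(w_a)\in I(g\cdot\Sigma)$. Functions on $\cN$, such as $f$ and $Z$, become functions on $\cG_j$ through $g\mapsto g\cdot\Sigma$. For a function $F$ on $\cG_j$ put
\[
 \nabla_hF(g)=\frac{d}{ds}F\big((\id+sh)\circ g\big)\Big|_{s=0},
\]
and define $\Delta[h]$ and $L(m;u)$ from $\nabla$ as before. For a basis vector of $V_c$ put
\[
 \Phi(L_{m_k}\cdots L_{m_1}\one;u)=L(m_k;u)\cdots L(m_1;u),
\]
and extend linearly in the first argument.

\begin{defi}\label{gamma}
The covariant conformal derivative of a function $F$ on $\cG_{j-1}$ is the function
\[
 \Gamma_{v;w_j}F(g)=\big(\Phi(v';u)F\big)(g),\qquad v'=R(g|w_j)v,\quad u=g(w_j),
\]
on $\cG_j$. The values of $v'$ and $u$ are substituted after differentiating. Given $v_1,v_2,\ldots\in V_c$, we write $F_0=f$ and $F_j=\Gamma_{v_j;w_j}\cdots\Gamma_{v_1;w_1}f$.
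\end{defi}

This is the formula of \cite[Section 4.2.2]{D} in operator notation. Let $e_\bm=(-1)^{|\bm|}L_\bm\one$, where $|\bm|=m_1+\cdots+m_k$. The operators $Z^{-1}\Delta_{\bm;u}Z$ and $\Gamma_{\bm;w;\Sigma}$ of \cite{D} are $\Phi(e_\bm;u)$ and $\Gamma_{e_\bm;w}$, and evaluation at $\Sigma$ is evaluation at $g=\id$. The coefficients $P_{\bm,\bm'}(g|w)$ are given here by $R(g|w)e_\bm=\sum_{\bm'}P_{\bm,\bm'}(g|w)e_{\bm'}$. In \cite{D} they are specified by a transformation law, and we prove in Section \ref{sectlaw} that the two specifications give the same result.

\section{Products of vertex operators}

We first set up the passage from functions to formal series, and then compare the two sides.

\subsection{Laurent expansions}

Let $r(\Sigma)$ be the Euclidean distance from $0$ to $\gamma(\Sigma)$. Let $\cC_j$ be the span of the functions
\begin{equation}\label{gen}
 \rho(w)\,L(m_k;w_{a_k})\cdots L(m_1;w_{a_1})f(\Sigma)
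\end{equation}
of $\Sigma\in\cN$ and of distinct points $w_1,\ldots,w_j\in I(\Sigma)$. Here $k\ge0$, the $m_l\le-2$ and $a_l\le j$ are arbitrary, and $\rho$ is a polynomial in the $w_a$ and the $(w_a-w_b)^{-1}$. Let $\cV_j=V((x_j))\cdots((x_1))$ be the space of iterated Laurent series, with $x_1$ outermost. It is a vector space over $\C((x_j))\cdots((x_1))$, and it contains every product $Y(v_j,x_j)\cdots Y(v_1,x_1)f$.

\begin{lemma}\label{expand}
The elements of $\cC_j$ are holomorphic in the points, and their Laurent expansions in $|w_1|<\cdots<|w_j|<r(\Sigma)$ define a linear map $\iota:\cC_j\to\cV_j$. The operators $\p_{w_a}$, $L(m;w_a)$ and multiplication by $\rho(w)$ preserve $\cC_j$, and $\iota$ turns them into $\p_{x_a}$, $T^+_m(x_a)$ and multiplication by $\rho(x)$. Moreover, if $G\in\cC_j$, then $L(n)G$ is holomorphic with expansion $L(n)\iota G$.
\end{lemma}
\proof Take $\rho=1$ first. By Lemma \ref{calc}(a) and the product rule, (\ref{gen}) is a continuous complex-multilinear form evaluated on the fields $\ell_{m_l;w_{a_l}}\in\cH(A)$, for a thin neighbourhood $A$ of $\gamma(\Sigma)$. These fields are holomorphic in the points, with $\p_w\ell_{m;w}=-(m+1)\ell_{m-1;w}$. So (\ref{gen}) is holomorphic on $I(\Sigma)^j$, and its derivatives lie in $\cC_j$. For $|w|<|z|$ we have, locally uniformly,
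\[
 \ell_{m;w}(z)=\p_w^{(-m-2)}\sum_{n\le-2}w^{-n-2}\ell_n(z).
\]
Hence the Taylor series of (\ref{gen}) is $T^+_{m_k}(x_{a_k})\cdots T^+_{m_1}(x_{a_1})f(\Sigma)$. The same argument applies with an extra $L(n)$ on the left. A general $\rho$ multiplies this series by the expansion of $\rho$, which lies in $\C((x_j))\cdots((x_1))$. All the claims follow.
\eproof

\subsection{The Ward recursion}

\begin{theorem}\label{main}
Let $Z$ satisfy (\ref{gauss}), let $f$ be a vacuum function, and let $\Sigma\in\cN$. For all $v_1,\ldots,v_j\in V_c$, the derivative
\[
 \Gamma_{v_j;w_j}\cdots\Gamma_{v_1;w_1}f(\id)
\]
exists and is a holomorphic function of the distinct points $w_1,\ldots,w_j\in I(\Sigma)$. Its Laurent expansion in the region $|w_1|<\cdots<|w_j|<r(\Sigma)$, with $x_a$ written for $w_a$, is
\[
 Y(v_j,x_j)\cdots Y(v_1,x_1)f(\Sigma).
\]
\end{theorem}
Taking $\cN=\Omega_0$, $f=1$ and $v_a=e_{\bm_a}$ gives \cite[Theorem 4.2]{D}, including its sign $(-1)^{\sum_a|\bm_a|}$.

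\medskip
\proof Let $\Psi$ be a multilinear map of $v_k,\ldots,v_1\in V_c$ whose values are holomorphic in $w_1,\ldots,w_k$, and which may involve other variables. For $h$ holomorphic near these points, define
\[
 (D_h\Psi)(v_k,\ldots,v_1)=\sum_{a=1}^k\Big(h(w_a)\,\p_{w_a}\Psi(v_k,\ldots,v_1)
 +\sum_{n\ge0}\p^{(n+1)}h(w_a)\,\Psi(\ldots,L_nv_a,\ldots)\Big).
\]
The sums are finite. We use the same formula for formal series, with $x_a$ in place of $w_a$. Define multilinear maps $G_j:V_c^{\,j}\to\cC_j$ by $G_0=f$ and
\begin{equation}\label{ward}
 G_j(\one,\cdot)=G_{j-1},\qquad
 G_j(L_mv,\cdot)=\big(L(m;w_j)+D_{\ell_{m;w_j}}\big)\,G_j(v,\cdot).
\end{equation}
Here $v$ and $L_mv$ are basis vectors, and the dot stands for the remaining $j-1$ arguments, on which $D$ acts. By Lemma \ref{expand} the values do lie in $\cC_j$.

\medskip
\noindent 1. \emph{The covariant derivatives are given by $G_j$.} We show by induction on $j$ that
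\begin{equation}\label{closed}
 F_j(g)=G_j\big(R(g|w_j)v_j,\ldots,R(g|w_1)v_1\big)\big(g(w_1),\ldots,g(w_j);g\cdot\Sigma\big).
\end{equation}
This is trivial for $j=0$. For a multilinear map $\Psi:V_c^{\,j-1}\to\cC_j$ and a parameter $u$, put
\[
 \Psi^\sharp(g)=\Psi\big(R(g|w_{j-1})v_{j-1},\ldots,R(g|w_1)v_1\big)\big(g(w_1),\ldots,g(w_{j-1}),u;g\cdot\Sigma\big).
\]
The induction hypothesis is $F_{j-1}=G_{j-1}^\sharp$.

Replace $g$ by $(\id+sh)\circ g$. This moves $g\cdot\Sigma$. It moves each $g(w_a)$ with velocity $h(g(w_a))$, and it moves each $R(g|w_a)v_a$ within a finite-dimensional space, with the velocity given by Lemma \ref{coord}. By Lemma \ref{calc}(b) and the product rule, applied to the terms (\ref{gen}), these contributions add:
\begin{equation}\label{chain}
 \nabla_h\Psi^\sharp=\big((\nabla_h+D_h)\Psi\big)^\sharp .
\end{equation}
Since $D_h$ is complex linear in $h$, the same holds with $\Delta[h]$ in place of $\nabla_h$. Take $h=\ell_{m;u}$ and add $(\Delta[h]\log Z)\Psi^\sharp$ to both sides. This gives
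\[
 L(m;u)\Psi^\sharp=\big((L(m;w_j)+D_{\ell_{m;w_j}})\Psi\big)^\sharp .
\]
Applying this repeatedly, starting from $\Psi=G_{j-1}$, and comparing with (\ref{ward}), we get
\begin{equation}\label{phi}
 \Phi(v;u)F_{j-1}=G_j(v,\cdot)^\sharp\qquad(v\in V_c).
\end{equation}
Substituting $v=R(g|w_j)v_j$ and $u=g(w_j)$ proves (\ref{closed}). In particular $F_j(\id)=G_j(v_j,\ldots,v_1)(w_1,\ldots,w_j;\Sigma)$, which is holomorphic.

\medskip
\noindent 2. \emph{The vertex operators are given by $\iota G_j$.} Let $\Psi_j(v_j,\ldots,v_1)=Y(v_j,x_j)\cdots Y(v_1,x_1)f$. For $n\ge-1$, move $L(n)$ to the right with the commutator formula (\ref{comm}), and use $L(n)f=0$. The result is
\begin{equation}\label{inv}
 L(n)\Psi_j=D_{z^{n+1}}\Psi_j\qquad(n\ge-1,\ j\ge0).
\end{equation}
For $|z|<|x|$ we have $\ell_{m;x}(z)=\p_x^{(-m-2)}\sum_{n\ge-1}x^{-n-2}z^{n+1}$. Therefore
\[
 T^-_m(x_j)\Psi_{j-1}=D_{\ell_{m;x_j}}\Psi_{j-1},
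\]
where only finitely many $n$ contribute to each monomial in $x_1,\ldots,x_{j-1}$. The operator $D$ changes only the arguments $v_a$ and differentiates only the variables $x_a$ with $a<j$, and its coefficients are scalars. So it commutes with $Y(v,x_j)$. The normal-ordering formula (\ref{normal}) now gives
\begin{align*}
 \Psi_j(L_mv,\cdot)&=T^+_m(x_j)Y(v,x_j)\Psi_{j-1}+Y(v,x_j)T^-_m(x_j)\Psi_{j-1}\\
 &=\big(T^+_m(x_j)+D_{\ell_{m;x_j}}\big)\Psi_j(v,\cdot).
\end{align*}
Also $\Psi_j(\one,\cdot)=\Psi_{j-1}$ and $\Psi_0=f$. By Lemma \ref{expand}, these equations are the image of (\ref{ward}) under $\iota$. They determine their solution, so $\iota G_j=\Psi_j$.
\eproof

\subsection{Connection with the transformation law}\label{sectlaw}

In \cite{D}, the coefficients of the covariant derivative are those of the law
\begin{equation}\label{law}
 \big(\Phi(v;w)F\big)(g)=\big(\Phi(R(q|w)v;\,q(w))F\big)(q\circ g),
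\end{equation}
where $F$ is $\alpha$-invariant and $q$ is an $\alpha$-map at $g\cdot\Sigma$. The law is applied there to $f$ and then to each successive covariant derivative. It is obtained under an additional hypothesis, which Theorem \ref{main} did not need:
\begin{equation}\label{hol}
 \bar\Delta[h]\Delta[\ell_{-2;w}]\log Z(\Sigma)=0
\end{equation}
for all $\Sigma\in\cN$, all $w\in I(\Sigma)$ and all $h$ holomorphic near $\alpha(\Sigma)$.

We show that our coefficients obey the law near the identity, and that any coefficients obeying it give the same functions. A statement holds \emph{near the identity} if, for each neighbourhood of the compact set concerned, it holds for all maps that are holomorphic and uniformly close enough to $\id$ on that neighbourhood.

\begin{propo}\label{unique}
Assume (\ref{hol}), and let $f$ be $\alpha$-invariant.
\begin{itemize}
\item[(a)] For each $j\ge1$, the law (\ref{law}) holds for $F=F_{j-1}$ whenever all the maps $q_s=\id+s(q-\id)$, $0\le s\le1$, are $\alpha$-maps at $g\cdot\Sigma$ on a common domain. In particular it holds near the identity.
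\item[(b)] Let $\tilde R(g|w)$ be operators on $V_c$ such that each $\tilde R(g|w)v$ depends only on a finite jet of $g$ at $w$. Let $\tilde F_j$ be defined from $\tilde R$ as in Definition \ref{gamma}. If $\tilde R$ satisfies (\ref{law}) near the identity for each $F=\tilde F_{j-1}$, then $\tilde F_j=F_j$ near the identity for all $j$.
\end{itemize}
\end{propo}
\proof (a) Let $h$ be holomorphic on a simply connected neighbourhood of $\alpha(\Sigma)$. We claim that, at $\Sigma$,
\begin{equation}\label{zero}
 (\Delta[h]+D_h)G_j=0,\qquad \bar\Delta[h]G_j=0 .
\end{equation}
For $h=z^{n+1}$ with $n\ge-1$ we have $\Delta[h]=-L(n)$, so the Laurent expansion of the first expression vanishes by (\ref{inv}) and Lemma \ref{expand}. It then vanishes at all configurations of distinct points by analytic continuation, and for all $h$ by Runge's theorem and continuity. For the second equation, note that $\bar\Delta[h]$ commutes with each $L(m;w)$, by (\ref{bracket}) and the $w$-derivatives of (\ref{hol}). It also annihilates $f$, and hence all of $\cC_j$.

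Now replace $q$ by $q_s$ on the right-hand side of (\ref{law}). By (\ref{phi}), this is $G_j$ with its vectors, its points and the map $g\cdot\Sigma$ all transported by $q_s$. As in (\ref{chain}), its $s$-derivative is a value of $(\nabla_h+D_h)G_j$, with $h=(\p_sq_s)\circ q_s^{-1}$. This is zero by (\ref{zero}), which holds at every point of $\cN$. So the values at $s=0$ and $s=1$ agree.

(b) Let $g$ be near the identity. Choose $N\ge1$ such that $R(g|w_j)v_j$ and $\tilde R(g|w_j)v_j$ depend only on the $N$-jet of $g$, and let $q$ be the Taylor polynomial of degree $N$ of $g$ at $w_j$. By Cauchy's estimates, $q$ is close to the identity on a fixed large disk containing $\alpha(\Sigma)$. So $g'=q^{-1}\circ g$ is near the identity and fixes $w_j$. Since $g=q\circ g'$, and $q$ and $g$ have the same $N$-jet at $w_j$, the law (\ref{law}) at $g'$ gives
\[
 \tilde F_j(g)=\big(\Phi(v_j;w_j)\tilde F_{j-1}\big)(g'),\qquad
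 F_j(g)=\big(\Phi(v_j;w_j)F_{j-1}\big)(g').
\]
The claim follows by induction on $j$.
\eproof

In \cite{D}, the maps $g$ are first taken to be conformal on nested annular sets containing the points, and the result is then continued analytically in the points. The proof of (b) applies unchanged to such maps. Since $F_j(\id)$ is holomorphic on the connected space of distinct points of $I(\Sigma)$, it is that continuation. Theorem \ref{main} therefore applies to the derivatives of \cite{D}.

\begin{rema}\em
Each side of (\ref{law}) contains a factor $Z^{-1}$, through $\Phi$. These factors appear in the definition of $\Gamma$ in \cite{D}, but not in the law as displayed there. They are needed. Without them, the case $v=\omega$, $F=1$ differs from \cite[Theorem 3.2]{D} by the ratio $Z(q\cdot\Sigma)/Z(\Sigma)$, and by (\ref{bracket}) and (\ref{gauss}) the function $Z$ is not $\alpha$-invariant unless $c=0$. The proof in \cite{D} relies on the normalized law (\ref{law}), since this is what makes $\Gamma$ preserve $\alpha$-invariance. We have therefore taken it as the specification of the coefficients. We do not use the recursion for them in \cite[Section 3.2]{D}, which inherits the omission.
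\end{rema}

\section{Conclusion}

Iterated covariant conformal derivatives and products of Virasoro vertex operators agree because both solve (\ref{ward}). The argument works on any open subset of $\Omega$ and for any vacuum function, and it uses the Gaussian equations at a single base point. It also gives a finite formula: each iterated derivative is a sum of terms (\ref{gen}), computed by the recursion.

As in \cite{D}, the existence of $Z$ is a hypothesis. We have not treated the transformation law for $\alpha$-maps far from the identity, since the theorem does not depend on it.

\appendix
\section{Vertex operators}\label{app}

We state the standard facts used above; see \cite[Section 6.1]{LL}. The Virasoro relations with central charge $c$ are
\[
 [L_n,L_m]=(n-m)L_{n+m}+\tfrac c{12}(n^3-n)\delta_{n+m,0}.
\]
The vacuum module $V_c$ is the universal module generated by a vector $\one$ with $L_n\one=0$ for $n\ge-1$. It has the basis $L_\bm\one=L_{m_k}\cdots L_{m_1}\one$, where $k\ge0$ and $m_k\le\cdots\le m_1\le-2$. This vector has weight, that is $L_0$-eigenvalue, $-|\bm|$.

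The space $V_c$ is a vertex operator algebra, and every quotient $V$ of $V_c$ by a Virasoro submodule is a module for it. Write $L(n)$ for the action of $L_n$ on $V$, and for $m\le-2$ put
\[
 T^+_m(x)=\p_x^{(-m-2)}\sum_{n\le-2}L(n)x^{-n-2},\qquad
 T^-_m(x)=\p_x^{(-m-2)}\sum_{n\ge-1}L(n)x^{-n-2}.
\]
The vertex operators $Y(v,x):V\to V((x))$ are given by $Y(\one,x)=1$ and the normal-ordered products
\begin{equation}\label{normal}
 Y(L_mv,x)=T^+_m(x)\,Y(v,x)+Y(v,x)\,T^-_m(x)\qquad(m\le-2).
\end{equation}
A residue of the Jacobi identity, together with $Y(L_{-1}v,x)=\p_xY(v,x)$, gives the commutator formula
\begin{equation}\label{comm}
 [L(n),Y(v,x)]=x^{n+1}\p_xY(v,x)+\sum_{k\ge0}\binom{n+1}{k+1}x^{n-k}\,Y(L_kv,x).
\end{equation}

\end{document}
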